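\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\newcommand*{\E}{\mathop{\mathbb{E}}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\jb}{\bar{\jmath}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\ip{\langle}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}

\title{The smallest maximal sets of diameter $d$ have size $\Theta(d^{2/3})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
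Call a set of words \emph{$d$-maximal} if it has Hamming diameter $d$ and lies in no larger set of this diameter. We prove that the smallest $d$-maximal sets have $\Theta(d^{2/3})$ elements. This holds for every $d\geq 2$, every alphabet and every word length that is at least $2d$, and the implied constants are absolute. The smallest examples known so far came from Hadamard matrices and had $2d$ elements. Our result disproves the linear lower bound conjectured by Briggs, Feng and Wells, and by Bukh and Saatashvili.
\end{abstract}

\section*{Introduction}
\paragraph{Motivation.}
Let $[n]^M$ be the set of words of length $M$ over an alphabet of $n\geq 2$ letters, where $M$ may be infinite, and let $\dist$ be the Hamming distance. A set $S\subset [n]^M$ is \emph{$d$-maximal} if its diameter is $d$ and every word outside $S$ is at distance more than $d$ from some word of $S$. Such sets are facets of the Vietoris--Rips complex of the Hamming cube at scale $d$. How small can they be?

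Briggs, Feng and Wells \cite{BFW} showed that a Hadamard matrix of order $2d$ gives a binary $d$-maximal set of size $2d$. They conjectured that, for $M$ large compared to $d$, every binary $d$-maximal set has $\Omega(d)$ elements \cite[Conjecture 2]{BFW}. Bukh and Saatashvili \cite{BS} used discrepancy theory to prove the lower bound $\frac12(d/\log 2d)^{2/3}$, and noted that the logarithm can be removed when $n=2$. They expected the exponent $2/3$ to be improvable, and the true minimum to be at least $2d$.

\paragraph{The size of the smallest \texorpdfstring{$d$-maximal}{d-maximal} set.}
We show that $2/3$ is the correct exponent. Our main result is the following construction.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, whenever $n\geq 2$, $d\geq 2$ and $2d\leq M\leq\infty$, the cube $[n]^M$ contains a $d$-maximal set with at most $Cd^{2/3}$ elements.
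\end{theorem}

The case $d=1$ has to be excluded, since a $1$-maximal set has $n$ elements. A change in the rounding step of \cite{BS} gives a matching lower bound for all alphabets.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every $d$-maximal set in every cube $[n]^M$ has at least $cd^{2/3}$ elements.
\end{theorem}

\paragraph{Reduction to the binary alphabet.}
For finite $N$, call a nonempty set $S\subset[n]^N$ \emph{$d$-taut} if $\max_{a\in S}\dist(y,a)$ equals $d$ for all $y\in S$ and exceeds $d$ for all $y\notin S$. These are the rigid facets of \cite{BFW}. Call $S$ \emph{separated} if no two of its words are at distance $1$. Most of the paper is devoted to the next statement.

\begin{theorem}\label{thm:taut}
For every large integer $D$ there is an integer $d$ with $D-2^{16}\leq d\leq D$ and a separated $d$-taut set $S\subset\{\pm1\}^N$ with $N\leq 2d$ and $\abs{S}=O(d^{2/3})$.
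\end{theorem}

To pass to all $d$ and $n$ we use three simple facts. Parts (a) and (b) are from \cite{BFW}, and part (c) is a form of an observation in \cite{BS}.

\begin{proposition}\label{prop:ops}
Let $S\subset[n]^N$ be $d$-taut.
\begin{enumerate}
\item[(a)] If $S'\subset [n]^{N'}$ is $d'$-taut, then $S\times S'$ is $(d+d')$-taut.
\item[(b)] Appending a fixed suffix, finite or infinite, to all words of $S$ gives a $d$-maximal set.
\item[(c)] If $S$ is separated, then it is $d$-taut in $[n']^N$ for every $n'\geq n$.
\end{enumerate}
\end{proposition}
\begin{proof}
The distance to the farthest word is additive under products, which gives (a) and (b). For (c), suppose that $y\in[n']^N$ is within distance $d$ of all of $S$ and that $y_i>n$ for some $i$. Replace all letters of $y$ that exceed $n$ by $1$. No distance to a word of $S$ increases, so the result is a word $a\in S$. Changing $a_i$ to another letter of $[n]$ produces a word outside $S$. Hence some $b\in S$ has $b_i=a_i$ and $\dist(a,b)=d$. But then $\dist(y,b)>d$, a contradiction.
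\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:taut}]
The set $[2]\subset[2]^1$ is $1$-taut. The four even-weight binary words of length $3$ form a separated $2$-taut set. The tetracode consists of nine words in $[3]^4$ at pairwise distance $3$, and any two of its coordinates take each pair of values once. It is $3$-taut. Indeed, the numbers of agreements between a word $y$ and the nine words have sum $12$ and sum of squares $24$. If all of them are positive, then one of them equals $4$.

By Proposition~\ref{prop:ops}, for all $n\geq2$ and $e\geq 2$ there is thus an $e$-taut set over $[n]$ of length at most $2e$ and size at most $3^e$. This settles bounded $d$. For large $d$, apply Theorem~\ref{thm:taut} with $D=d-2$, enlarge the alphabet to $[n]$, multiply by an $e$-taut set with $2\leq e\leq 2^{16}+2$, and append a suffix.
\end{proof}

\paragraph{Idea of the construction.}
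We build $O(m)$ words of length about $m^{3/2}$. Their main ingredient is a system of pairwise orthogonal vectors, each made of a \emph{seed} of $2m$ coordinates and a \emph{bulk} in which a few blocks are repeated about $\sqrt m$ times. Neither the seeds nor the bulks are orthogonal on their own. They have inner products of size $\sqrt m$ that cancel each other.

Consider a $\pm1$ vector that has small inner products with almost all vectors of the system. A random choice of the seed coordinates forces its seed to be close to an intended one (Section~\ref{sec:seed}). The cancellation then leaves only one possibility for the much longer bulk (Section~\ref{sec:system}). In Section~\ref{sec:taut} we combine boundedly many copies of the system into a taut set whose diameter can be tuned. Section~\ref{sec:lower} contains the lower bound.

Several standard tools enter. The analysis of the seed uses the Fourier-analytic proof \cite{BCHKS} of the linearity test of Blum, Luby and Rubinfeld \cite{BLR}. It also uses Maurey's sampling argument \cite{Pisier}, in a role similar to the one it plays in compressed sensing \cite{RV}. The local move that randomizes the seed is a variant of the switching of a closed quadruple in a Hadamard matrix, for which see \cite{Orrick}.

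\section{The seed: a randomly rotated cube}\label{sec:seed}
\paragraph{Preliminaries.}
Let $m=4^\nu$ be large, let $\Gamma\eqdef\mathbb F_2^{2\nu}$, and put $q(\xi)\eqdef(-1)^{\xi_1\xi_2+\dots+\xi_{2\nu-1}\xi_{2\nu}}$. Define $\Gamma$-by-$\Gamma$ matrices
\[
H_{x\xi}\eqdef(-1)^{x\cdot\xi},\qquad Q\eqdef\operatorname{diag}(q),\qquad \beta\eqdef HQH/\sqrt m.
\]
They are the $\nu$'th Kronecker powers of the $4$-by-$4$ matrices $H_1,Q_1,\beta_1$ that arise for $\nu=1$. The entries of $\beta_1$ are $\pm1$, so $\beta$ is a symmetric $\pm1$ matrix with $\beta^2=mI$.

Let $X\eqdef\{1,2\}\times\Gamma$. Let $\psi_{1,x}$ and $\psi_{2,x}$ be the rows of $H$ and of $-HQ$ indexed by $x$. For each $j$ the vectors $\psi_{j,x}$ form an orthogonal basis of $\R^\Gamma$. With $\jb\eqdef 3-j$, we have
\begin{equation}\label{eq:psi}
\ip{\psi_{j,x},\psi_{\jb,x'}}=-\sqrt m\,\beta_{xx'},\qquad \sum_{x'}\beta_{xx'}\psi_{\jb,x'}=-\sqrt m\,\psi_{j,x}.
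\end{equation}

An \emph{array} is a function $g=(g^+,g^-)\colon\Gamma\to\R^2$, which we also view as a vector with $2m$ entries. The distance $\dist(g,g')$ is the number of $\xi\in\Gamma$ with $g(\xi)\neq g'(\xi)$. The \emph{codewords} are the $8m$ arrays in
\[
\cC\eqdef\{(\pm\psi_z,0),\ (0,\pm\psi_z): z\in X\}.
\]
Let $\norm{g}_\cC$ be the norm whose unit ball is $\conv\cC$. Clearly $\norm g_\cC\geq\norm g_\infty$ and $\norm g_\cC\geq \norm g_1/m$. We shall inscribe $\cC$ in a cube on whose vertices the latter inequality improves by a factor of $\sqrt m$.

\begin{proposition}\label{prop:seed}
There is an absolute constant $\alpha>0$ such that for all large $m$ there is a linear map $\Phi$ from arrays to $\R^{2m}$ with the following properties.
\begin{enumerate}
\item[(a)] We have $\ip{\Phi g,\Phi g'}=2\ip{g,g'}$ for all $g,g'$, and $\Phi\cC\subset\{\pm1\}^{2m}$.
\item[(b)] If $\Phi g\in\{\pm1\}^{2m}$, then some $g_0\in\cC$ satisfies $\norm{g-g_0}_\cC\geq\alpha\norm{g-g_0}_1/\sqrt m$.
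\end{enumerate}
\end{proposition}

\paragraph{Local tests.}
A \emph{flat} is an ordered quadruple $(\xi^1,\dots,\xi^4)$ of distinct points of $\Gamma$ with $\sum\xi^i=0$ and $\prod q(\xi^i)=1$. Let $\cF$ be the set of flats. For every $\varphi\colon\Gamma\to\R$ we have the standard identity
\begin{equation}\label{eq:fourth}
\sum_{x\in\Gamma}\bigl(\ip{\varphi,\psi_{1,x}}/m\bigr)^4=\E\prod_{i=1}^4\varphi(\xi^i),
\end{equation}
where the average is over all $m^3$ quadruples with sum $0$. For $\varphi=q$ the left side is $1/m$, so $\abs\cF=m^3/2+O(m^2)$. Since $q$ is quadratic, $\cF$ is invariant under translations, and so every point lies in $4\abs\cF/m$ flats. Any two points lie together in at most $12m$ flats.

The restriction of an array to a flat is a \emph{pattern} $(v^+,v^-)\in\R^4\times\R^4$. An array or a pattern is \emph{plain} at a point if its value there is $(\pm1,0)$ or $(0,\pm1)$. Let $U$ be the orthogonal map of $\R^4$ given by $(Uv)_i\eqdef\frac12(v_1+\dots+v_4)-v_i$. Let $\pi$ permute the first three coordinates cyclically, and put
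\[
R(v^+,v^-)\eqdef(\pi Uv^+,Uv^-).
\]
A \emph{test} is a flat together with a \emph{type}, $0$ or $1$. An array passes a test of type $0$ if its pattern on the flat is plain at all four points. It passes a test of type $1$ if the image of this pattern under $R$ is plain at all four points. A pattern is \emph{perfect} if it equals $(v,0)$ or $(0,v)$, where $v\in\{\pm1\}^4$ and $v_1v_2v_3v_4=1$. Codewords are perfect on all flats.

\begin{lemma}\label{lem:pattern}
An array passes both tests on a flat if and only if it is perfect on this flat.
\end{lemma}
\begin{proof}
Let $(v^+,v^-)$ be plain at all points, so that $v^+$ and $v^-$ have complementary supports. If the supports have odd size, then $Uv^+$ is not integral. If they have size $2$, then $U$ either keeps or complements each of them. As $\pi$ preserves no partition into two pairs, the supports of $\pi Uv^+$ and $Uv^-$ are then not complementary. Finally, for $v\in\{\pm1\}^4$ we have $Uv=\pm v$ if $v_1v_2v_3v_4=1$, and otherwise $Uv$ has an entry $\pm2$.
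\end{proof}

\begin{lemma}\label{lem:ltc}
Every array $G$ is imperfect on at least a $\dist(G,\cC)/(200m)$ fraction of the flats.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be the fraction in question, and let $k\eqdef\dist(G,\cC)$.

Suppose first that $k\leq m/100$, and consider the $k$ points where $G$ differs from a nearest codeword. At least $4k\abs\cF/m-12mk^2\geq 3k\abs\cF/m$ flats contain exactly one of these points. Distinct perfect patterns differ in at least two points, so $G$ is imperfect on all such flats.

Suppose now that $k>m/100$. We replace each value of $G$ that is not plain by $(0,0)$, which changes neither $\varepsilon$ nor $k$. Let $\gamma$ range over $\cC$ modulo sign, and put $\hat G(\gamma)\eqdef\ip{G,\gamma}/m$. Then $\abs{\hat G(\gamma)}\leq1-k/m\leq0.99$. Applying \eqref{eq:fourth} to $G^\pm$ and $qG^\pm$ gives
\[
\sum_\gamma\hat G(\gamma)^4=\E\Bigl(1+\prod_i q(\xi^i)\Bigr)\Bigl(\prod_i G^+(\xi^i)+\prod_i G^-(\xi^i)\Bigr)\geq1-2\varepsilon-o(1).
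\]
Here we used that the expression under the average lies in $[-2,2]$, vanishes when $\prod q(\xi^i)=-1$, and equals $2$ on flats where $G$ is perfect.

On the other hand, the vectors $\gamma/\sqrt m$ form two orthonormal bases, so $\sum\hat G(\gamma)^2\leq2$. Call $\gamma$ large if $\hat G(\gamma)^2\geq m^{-1/4}$. There are at most $2m^{1/4}$ large $\gamma$. By \eqref{eq:psi}, the Gram matrix of the corresponding unit vectors has norm at most $1+2m^{-1/4}$. So the large $\gamma$ contribute at most $1+o(1)$ to $\sum\hat G(\gamma)^2$, and the others contribute $o(1)$ to $\sum\hat G(\gamma)^4$. Hence $\sum\hat G(\gamma)^4\leq0.99^2+o(1)$, which gives $\varepsilon\geq1/200$.
\end{proof}

\paragraph{Random choice of the tests.}
Draw $m/128$ tests one after another, uniformly and independently. We \emph{keep} a test if its flat is disjoint from the flats of all tests drawn before it. Put $\eta\eqdef2^{-21}$.

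\begin{lemma}\label{lem:random}
Let $k\geq1$ and let $G$ be an array with $\dist(G,\cC)\geq k/2$. With probability at least $1-2e^{-\eta k}$, the array $G$ fails more than $\eta k$ kept tests.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:pattern} and~\ref{lem:ltc}, the array $G$ fails a fraction $\delta\geq k/(800m)$ of all tests. Let $Y_i$ be the fraction of all tests that are failed by $G$ and whose flat meets the $i$'th drawn flat. A flat meets at most a $16/m$ fraction of the flats. So the $Y_i$ are independent, lie in $[0,16/m]$, and satisfy $\E\sum Y_i\leq\delta/8$. By the Chernoff bound, $\Pr[\sum Y_i\geq\delta/2]\leq e^{-\delta m/128}$.

Call the $i$'th draw a success if it is kept and failed by $G$, or if $Y_1+\dots+Y_{i-1}\geq\delta/2$. Whatever the earlier draws are, a success has probability at least $\delta/2$. Therefore, except with probability $e^{-\delta m/2048}$, there are more than $\delta m/512$ successes. Since $\delta m/2048\geq\eta k$, the lemma follows.
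\end{proof}

The next lemma shows that a union bound over few arrays suffices.

\begin{lemma}\label{lem:net}
There is an absolute constant $0<\alpha_1<1/2$ such that for each $\sqrt m\leq k\leq m$ there is a family $\cG_k$ of at most $e^{\eta k/2}$ arrays with the following property. If $g$ has entries in $\frac12\mathbb Z$, and $\norm{g-g_0}_\cC\leq\alpha_1k/\sqrt m$ for some $g_0\in\cC$, then $\dist(g,\cG_k)\leq\eta k$.
\end{lemma}
\begin{proof}
Put $\rho\eqdef\alpha_1k/\sqrt m$. If $\rho<1/2$, then $g=g_0$ and we take $\cG_k\eqdef\cC$. Otherwise let $J\eqdef\lceil32\rho^2\ln(4m/\eta k)\rceil$. Let $\cG_k$ consist of all arrays obtained from
\[
g_0+\frac\rho J(\gamma_1+\dots+\gamma_J),\qquad g_0,\gamma_1,\dots,\gamma_J\in\cC,
\]
by rounding each entry to the nearest element of $\frac12\mathbb Z$.

Given $g$ and $g_0$, there is a random codeword $\gamma$ with $g-g_0=\rho\E\gamma$. Let $\gamma_1,\dots,\gamma_J$ be independent copies of it. By Hoeffding's inequality, a given entry of the displayed array differs from that of $g$ by $1/4$ or more with probability at most $2e^{-J/(32\rho^2)}\leq\eta k/(2m)$. So for some outcome the rounded array differs from $g$ in at most $\eta k$ entries.

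It remains to count. With $\theta\eqdef k/m$ and $\alpha_1$ small, we have
\[
J/m\leq64\alpha_1^2\theta^2\ln(4/\eta\theta)\leq\alpha_1\theta^{3/2}.
\]
There are at most $(9em/J)^J$ multisets of $J$ codewords, and
\[
J\ln(9em/J)=O\bigl(m(J/m)^{2/3}\bigr)=O(\alpha_1^{2/3}k).
\]
For small $\alpha_1$ this is at most $\eta k/4$. The number of choices of $g_0$ is $8m\leq e^{\eta k/4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:seed}]
We have $\sum_{k\geq\sqrt m}2e^{-\eta k/2}<1$ for large $m$. So we may fix the draws in such a way that, for all $\sqrt m\leq k\leq m$, every $G\in\cG_k$ with $\dist(G,\cC)\geq k/2$ fails more than $\eta k$ kept tests. Given an array $g$, let $\tilde g$ be the result of applying $R$ on the flat of every kept test of type $1$, and put
\[
\Phi g\eqdef(\tilde g^++\tilde g^-,\ \tilde g^+-\tilde g^-).
\]
Then $\Phi g\in\{\pm1\}^{2m}$ exactly when $\tilde g$ is plain everywhere. As $R$ is orthogonal, part (a) follows from Lemma~\ref{lem:pattern}.

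Suppose that $\Phi g\in\{\pm1\}^{2m}$. Then $g$ passes all kept tests, and its entries lie in $\frac12\mathbb Z\cap[-2,2]$. Let $g_0$ be a nearest codeword and let $k\eqdef\dist(g,g_0)$. Since $\norm{g-g_0}_1\leq6k$, it is enough to show that $\norm{g-g_0}_\cC\geq\alpha_1k/\sqrt m$. This is trivial for $k=0$, and for $0<k<\sqrt m$ it follows from $\norm{g-g_0}_\infty\geq1/2$. If it failed for some $k\geq\sqrt m$, then some $G\in\cG_k$ would have $\dist(g,G)\leq\eta k$, and hence $\dist(G,\cC)\geq k/2$. This $G$ would fail more than $\eta k$ kept tests. Their flats are disjoint and $g$ passes them all, which contradicts $\dist(g,G)\leq\eta k$.
\end{proof}

\section{An orthogonal system that pins down long words}\label{sec:system}
We now attach a bulk to the seed. Property (c) below is the heart of the construction. It says that a $\pm1$ vector can move away from the system only by acquiring much larger inner products with the rest of the system.

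\begin{proposition}\label{prop:system}
For every $K$ there is a power of two $\kappa_0\geq2$ such that the following holds for each power of two $\kappa\geq\kappa_0$ and all $m=4^\nu$ that are large in terms of $\kappa$. Put
\[
t\eqdef\frac{\sqrt m}{2\kappa},\qquad L\eqdef2m+4tm,\qquad w\eqdef m+2tm,\qquad w'\eqdef m+2t\kappa^2.
\]
There are vectors $s_z,p_z,c_{z,1},\dots,c_{z,t}\in\{0,\pm1\}^L$ for $z\in X$, and a partition of $X$ into pairs $\{z,z^*\}$, with these properties.
\begin{enumerate}
\item[(a)] For each $z$, the supports of $s_z,p_z,c_{z,1},\dots,c_{z,t}$ partition the coordinates. Their sizes are $w$, $w'$ and $2(m-\kappa^2),\dots,2(m-\kappa^2)$.
\item[(b)] All the $2m(t+2)$ vectors are pairwise orthogonal.
\item[(c)] Let $y\in\{\pm1\}^L$, and put $F(z)\eqdef\abs{\ip{y,s_z}}+\abs{\ip{y,p_z}}$. Then there is $z\in X$ such that
\[
\sum_{z'\notin\{z,z^*\}}F(z')\geq K\bigl(w+w'-F(z)\bigr).
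\]
\end{enumerate}
\end{proposition}

\paragraph{Three matrices.}
Write $\kappa=2^\lambda$. Start from the $1$-by-$1$ zero matrix and iterate the doubling
\[
E\mapsto\begin{pmatrix}E&E+I\\E-I&-E\end{pmatrix}.
\]
It preserves skew-symmetry and turns $E^2$ into two diagonal copies of $2E^2-I$. So it produces a matrix $E_0$ of order $m/\kappa^2$ with orthogonal rows, zeros on the diagonal, and $\pm1$ elsewhere. Define $\Gamma$-by-$\Gamma$ matrices
\[
Z\eqdef I\otimes H_1^{\otimes\lambda},\qquad Y\eqdef E_0\otimes H_1^{\otimes\lambda},\qquad A\eqdef\beta Z/\kappa=\beta_1^{\otimes(\nu-\lambda)}\otimes(H_1Q_1)^{\otimes\lambda}.
\]
Each of them has orthogonal rows. The entries of $A$ are $\pm1$. The rows $Z_x$ and $Y_x$ have entries in $\{0,\pm1\}$ and complementary supports, of sizes $\kappa^2$ and $m-\kappa^2$. From $ZZ^T=\kappa^2I$ and $\beta^2=mI$ we obtain
\begin{equation}\label{eq:ZA}
ZA^T=\kappa\beta,\qquad\beta Z=\kappa A,\qquad\beta A=\tfrac m\kappa Z.
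\end{equation}

\paragraph{The vectors.}
Let $\Phi$ be as in Proposition~\ref{prop:seed}. For $z=(j,x)$ put
\[
p_z^\circ\eqdef\tfrac12\Phi\bigl(\psi_z,(-1)^j\psi_z\bigr),\qquad s_z^\circ\eqdef\tfrac12\Phi\bigl(\psi_z,-(-1)^j\psi_z\bigr).
\]
The vectors $\pm s_z^\circ\pm p_z^\circ$ are exactly the images of the codewords, so they lie in $\{\pm1\}^{2m}$. Therefore $s_z^\circ$ and $p_z^\circ$ have entries in $\{0,\pm1\}$ and complementary supports. Both have squared length $m$.

Divide the $L$ coordinates into a seed of length $2m$ and two groups, numbered $1$ and $2$. Each group consists of $2t$ blocks of length $m$. The vectors with index $z=(j,x)$ are
\[
\begin{array}{c|ccc}
&\text{seed}&\text{group }j&\text{group }\jb\\\hline
p_z&p_z^\circ&(Z_x,\dots,Z_x)&0\\
s_z&s_z^\circ&0&(A_x,\dots,A_x)\\
c_{z,\tau}&0&(0,\dots,0,Y_x,-Y_x,0,\dots,0)&0
\end{array}
\]
where $Y_x$ and $-Y_x$ occupy the blocks $2\tau-1$ and $2\tau$. Property (a) is clear. We obtain $z^*$ from $z$ by changing the last bit of $x$. Then $s_z+p_z$ and $s_{z^*}+p_{z^*}$ have the same support.

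We check (b). The vectors $c_{z,\tau}$ are orthogonal to each other. They are also orthogonal to the space $V$ of vectors in which the $2t$ blocks of each group are equal, and $V$ contains all $s_z$ and $p_z$. For two distinct vectors among the $s_z$ and $p_z$, the seed and the groups each contribute $0$ to the inner product, unless the two vectors are $p_{j,x}$ and $s_{\jb,x'}$. In that case the seed contributes $-\sqrt m\,\beta_{xx'}$ by \eqref{eq:psi}, and group $j$ contributes $2t\kappa\beta_{xx'}=\sqrt m\,\beta_{xx'}$ by \eqref{eq:ZA}. This proves (b).

\paragraph{Proof of property (c).}
Write the seed of $y$ as $\Phi g$, and let $g_0$ be given by Proposition~\ref{prop:seed}(b). Choose $z=(j,x)$ and signs so that $y_0\eqdef\pm s_z\pm p_z$ has seed $\Phi g_0$. Put
\[
e\eqdef y-y_0,\qquad\mu\eqdef\sum_{z'\neq z}F(z'),\qquad\varepsilon\eqdef\abs{\ip{e,s_z}}+\abs{\ip{e,p_z}},\qquad\Delta\eqdef\norm{g-g_0}_1.
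\]
For $z'\neq z$, the vectors $e$ and $y$ have the same inner products with $s_{z'}$ and $p_{z'}$. The number $\varepsilon$ is twice the number of coordinates in the support of $y_0$ at which $y$ and $y_0$ differ. It follows that $w+w'-F(z)\leq\varepsilon$ and $F(z^*)\leq\varepsilon$. So it suffices to prove that $\mu\geq(K+1)\varepsilon$.

We first bound the error in the seed. The $4m$ vectors $s_{z'},p_{z'}$ form an orthogonal basis of the $4m$-dimensional space $V$. The orthogonal projection onto $V$ does not change the seed, so
\[
\Phi(g-g_0)=\sum_{z'\in X}\Bigl(\frac{\ip{e,s_{z'}}}{w}s_{z'}^\circ+\frac{\ip{e,p_{z'}}}{w'}p_{z'}^\circ\Bigr).
\]
The arrays $\Phi^{-1}s^\circ_{z'}$ and $\Phi^{-1}p^\circ_{z'}$ lie in $\conv\cC$, and $w,w'\geq m$. Hence $\norm{g-g_0}_\cC\leq(\mu+\varepsilon)/m$, and the choice of $g_0$ gives
\begin{equation}\label{eq:seederror}
\sqrt m\,\Delta\leq(\mu+\varepsilon)/\alpha.
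\end{equation}

Next we pass from the seed to the bulk. Extend $s_z^\circ$ and $p_z^\circ$ by zeros to vectors of length $L$. By \eqref{eq:psi} and \eqref{eq:ZA},
\begin{align*}
\kappa s_z&=\sum_{x'}\beta_{xx'}p_{\jb,x'}+(\kappa+\sqrt m)s_z^\circ,\\
\tfrac m\kappa p_z&=\sum_{x'}\beta_{xx'}s_{\jb,x'}+\bigl(\tfrac m\kappa+\sqrt m\bigr)p_z^\circ.
\end{align*}
Take inner products with $e$. Each of the two sums contributes at most $\mu$ in absolute value, and both $\abs{\ip{e,s_z^\circ}}$ and $\abs{\ip{e,p_z^\circ}}$ are at most $\Delta$. Since $\kappa\leq\sqrt m$, we conclude that $\kappa\abs{\ip{e,s_z}}$ and $\kappa\abs{\ip{e,p_z}}$ are each at most $\mu+2\sqrt m\,\Delta$. Together with \eqref{eq:seederror} this yields
\[
\kappa\varepsilon\leq2\mu+4\sqrt m\,\Delta\leq(2+4/\alpha)(\mu+\varepsilon).
\]
So $\mu\geq(K+1)\varepsilon$ as soon as $\kappa\geq(K+2)(2+4/\alpha)$. This completes the proof of Proposition~\ref{prop:system}.\qed

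\section{Small taut sets: proof of Theorem~\ref{thm:taut}}\label{sec:taut}
To tune the diameter we need orthogonal $\pm1$ vectors of almost arbitrary length. We get them by a classical construction from complementary sequences; compare \cite{Turyn}.

\begin{lemma}\label{lem:pad}
If $a\geq1$ and $\ell\geq4a2^a$ is a multiple of $4$, then $\{\pm1\}^\ell$ contains $2^a$ pairwise orthogonal vectors.
\end{lemma}
\begin{proof}
Let $P_b,P_b'$ be the Rudin--Shapiro polynomials. They have $2^b$ coefficients, all $\pm1$, and satisfy $\abs{P_b}^2+\abs{P_b'}^2=2^{b+1}$ on the unit circle. For $b<a$, the four polynomials $P_a\pm x^{2^a}P_b$ and $P'_a\pm x^{2^a}P'_b$ have $2^a+2^b$ coefficients each, and the sum of their squared moduli is constant on the unit circle. So their four circulant matrices, placed side by side, form a matrix with orthogonal rows. This proves the claim for the length $4(2^a+2^b)$. For the length $4\cdot2^a$ we use a Hadamard matrix. By the binary expansion of $\ell/4$, the number $\ell$ is a sum of lengths of these two kinds, and we concatenate.
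\end{proof}

\paragraph{Parameters.}
Put $r\eqdef256$ and $K\eqdef1000r$, and let $\kappa_0$ be as in Proposition~\ref{prop:system}. As $\kappa$ ranges over $\{\kappa_0,2\kappa_0,4\kappa_0\}$ and $m$ over the powers of $4$, the number $m^{3/2}/\kappa$ takes every large power of two as a value. Choose $\kappa$ and $m$ so that
\[
450\,m^{3/2}/\kappa\leq D<900\,m^{3/2}/\kappa.
\]
Then $w=(1+o(1))m^{3/2}/\kappa$ and $w'=O(m)$ as $D\to\infty$.

Let $\ell$ be a multiple of $4$ in $[w/64,w/20]$, and define
\[
\phi(\sigma)\eqdef w\sigma-\ell\sigma^2/2.
\]
Let $h$ be an even integer nearest to $w/\ell$. Then $20\leq h\leq64$, and $h$ maximizes $\phi$ over the even integers. Define $B$ and $d$ by
\[
B\eqdef\phi(h)+r(w'+\ell/2),\qquad 2d\eqdef B+r(w+w')+\tbinom r2\ell.
\]
The number $B$ is a multiple of $4$, and $10w\leq B\leq71w$. Note that
\[
2d=2rw'+\max_{\sigma\in\{20,22,\dots,64\}}\bigl(w(r+\sigma)+\ell(r^2-\sigma^2)/2\bigr).
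\]
So increasing $\ell$ by $4$ increases $d$ by at most $r^2=2^{16}$. At the two ends of the range of $\ell$ we have $d=(400+o(1))w$ and $d=(952.2+o(1))w$. We may therefore fix $\ell$ so that $D-2^{16}\leq d\leq D$.

\paragraph{The words.}
They are assembled from three kinds of vectors. Each vector is extended by zeros to the coordinates on which it is not defined.

First, we take $r$ copies of the system from Proposition~\ref{prop:system} on disjoint sets of coordinates. We denote the vectors of the $i$'th copy by $s_z^i,p_z^i,c_{z,\tau}^i$.

Second, we distribute the $rt$ families $(c^i_{z,\tau})_{z\in X}$ as evenly as possible among the $\binom r2$ pairs $\{i<j\}\subset[r]$. For a given pair and a given $z$, add up the vectors with index $z$ in the families assigned to the pair. The size of the support of this sum does not depend on $z$. It is a multiple of $4$ and is at most $(2t/255+1)\cdot2m\leq w/100$. Using Lemma~\ref{lem:pad}, we extend these $2m$ sums by pairwise orthogonal $\pm1$ vectors on new coordinates, so that the supports have size exactly $\ell$. Call the resulting vectors $u_z^{ij}$. All the vectors $s_z^i,p_z^i,u_z^{ij}$ are pairwise orthogonal.

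Third, put $T\eqdef\lceil B/2m\rceil$ and $\ell_0\eqdef B-Tm$, so that $B/2-m\leq\ell_0\leq Tm$. Let $H'_1,\dots,H'_m$ be the rows of $H$ with the constant column deleted, and let $v_1,\dots,v_m\in\{\pm1\}^{\ell_0}$ be pairwise orthogonal. If $\{z,z^*\}$ is the $k$'th pair in $X$, we define on new coordinates
\[
u_z\eqdef(H'_k,\dots,H'_k,v_k),\qquad u_{z^*}\eqdef(H'_k,\dots,H'_k,-v_k),
\]
with $T$ copies of $H_k'$. These vectors have $B-T$ coordinates and satisfy
\begin{equation}\label{eq:u}
\sum_{z\in X}u_z=0,\qquad\ip{u_z,u_{z^*}}\geq-T,\qquad\ip{u_z,u_{z'}}=-T\quad\text{for }z'\notin\{z,z^*\}.
\end{equation}

The total number of coordinates is $N=2d-T$. Let $S\subset\{\pm1\}^N$ consist of the words
\[
W(z,a,b)\eqdef u_z+\sum_i\bigl(a_is_z^i+b_ip_z^i\bigr)+\sum_{i<j}a_ia_ju_z^{ij},\qquad z\in X,\quad a,b\in\{\pm1\}^r.
\]
Then $\abs S=2m\cdot4^r=O(d^{2/3})$, and $S$ is clearly separated.

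\paragraph{The diameter.}
Two words of $\{\pm1\}^N$ are within distance $d$ if and only if their inner product is at least $-T$. For two words of $S$ with different $z$ this holds by \eqref{eq:u}. For words with the same $z$, put $\sigma\eqdef-\sum a_ia_i'$, which is an even integer. Then
\begin{align*}
\ip{W(z,a,b),W(z,a',b')}+T&=B-w\sigma+\ell(\sigma^2-r)/2+w'\textstyle\sum_ib_ib_i'\\
&=\phi(h)-\phi(\sigma)+w'\bigl(r+\textstyle\sum_ib_ib_i'\bigr)\geq0.
\end{align*}
Equality holds when $\sigma=h$ and $b'=-b$. So the largest distance from any word of $S$ to the other words of $S$ is exactly $d$.

It remains to show that a word $y\in\{\pm1\}^N$ that is within distance $d$ of all of $S$ belongs to $S$. We fix such a word for the rest of the section.

\paragraph{An averaged inequality.}
Put
\[
f(z)\eqdef\ip{y,u_z}+T,\qquad F_i(z)\eqdef\abs{\ip{y,s_z^i}}+\abs{\ip{y,p_z^i}}.
\]
Comparing $y$ with $W(z,-a,b)$ for the worst $b$, we obtain, for every $z$ and $a$,
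\begin{equation}\label{eq:basic}
f(z)\geq\sum_i\abs{\ip{y,p_z^i}}+\sum_ia_i\ip{y,s_z^i}-\sum_{i<j}a_ia_j\ip{y,u_z^{ij}}.
\end{equation}
Fix $z$, and let $a_i^*\in\{\pm1\}$ be the sign of $\ip{y,s_z^i}$. Let $I\subset[r]$ be nonempty, and let $\sigma$ be an integer of the same parity as $\abs I$ with $\sqrt{\abs I}\leq\sigma\leq\abs I$. Choose $a$ uniformly at random subject to $\sum_{i\in I}a_ia_i^*=\sigma$. For distinct $i,j\in I$ we have $\E a_i=a_i^*\sigma/\abs I$ and $\E a_ia_j=\rho a_i^*a_j^*$, where $\rho\geq0$ and $\binom{\abs I}2\rho=(\sigma^2-\abs I)/2$. The corresponding expectations that involve an index outside $I$ vanish. So averaging \eqref{eq:basic} gives
\begin{equation}\label{eq:avg}
\begin{split}
f(z)\geq\phi(\sigma)+\abs I(w'+\ell/2)&-\sum_{i\in I}\bigl(w+w'-F_i(z)\bigr)\\
&+\rho\sum_{\substack{i,j\in I\\i<j}}\bigl(\ell-a_i^*a_j^*\ip{y,u_z^{ij}}\bigr).
\end{split}
\end{equation}
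Every term of the last sum is non-negative. For $I=\{i\}$ and $\sigma=1$ the inequality reads $f(z)\geq F_i(z)$. In particular $f\geq0$. By \eqref{eq:u},
\begin{equation}\label{eq:budget}
\sum_{z\in X}f(z)=2mT\leq B+2m\leq100w.
\end{equation}

Apply Proposition~\ref{prop:system}(c) to the $i$'th copy of the system. We obtain $z_i\in X$ such that the number $\varepsilon_i\eqdef w+w'-F_i(z_i)\geq0$ satisfies
\begin{equation}\label{eq:rigid}
K\varepsilon_i\leq\sum_{z\notin\{z_i,z_i^*\}}f(z).
\end{equation}
Put $\varepsilon\eqdef\sum_i\varepsilon_i$. By \eqref{eq:budget} and the choice of $K$, we have $\varepsilon\leq w/10$.

\paragraph{All copies select the same index.}
Partition $[r]$ into classes $I_1,I_2,\dotsc$ according to the value of $z_i$, and suppose that there are at least two classes. Let $\sigma_k$ be the largest integer that is at most $\min(\abs{I_k},h)$ and has the parity of $\abs{I_k}$. Either $\sigma_k=\abs{I_k}$ or $\sigma_k\geq h-1>\sqrt r$. So \eqref{eq:avg} applies to $I_k$ and $\sigma_k$, with $z$ the common value of $z_i$ on $I_k$. Adding these inequalities and using \eqref{eq:budget}, we obtain
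\begin{equation}\label{eq:split}
\sum_k\phi(\sigma_k)-\phi(h)\leq\varepsilon+2m\leq w/10+2m.
\end{equation}

On the other hand, $1\leq\sigma_k\leq h$ for all $k$. Also $\sum\sigma_k\geq h$, because either this sum is $r$, or one term is at least $h-1$ and there is another term. We use the identity
\[
\phi(\sigma)=\sigma\,\frac{\phi(h)}h+\frac{\ell\sigma(h-\sigma)}2.
\]
If $\sum\sigma_k>h$, then the left side of \eqref{eq:split} is at least $\phi(h)/h=w-\ell h/2\geq\ell(h-2)/2$. If $\sum\sigma_k=h$, then $\sigma_1\leq h-1$, and the left side is at least $\ell(h-1)/2$. In both cases it is at least $9\ell\geq9w/64$, which contradicts \eqref{eq:split}.

\paragraph{The word lies in \texorpdfstring{$S$}{S}.}
Let $z$ be the common value of the $z_i$. For $I=[r]$ and $\sigma=h$ we have $\rho>0$, and \eqref{eq:avg} becomes
\begin{equation}\label{eq:final}
f(z)\geq B-\varepsilon+\rho\sum_{i<j}\bigl(\ell-a_i^*a_j^*\ip{y,u_z^{ij}}\bigr).
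\end{equation}
Since $u_z$ has $B-T$ coordinates, $y$ disagrees with $u_z$ in at most $\varepsilon/2$ of them. By \eqref{eq:u},
\[
\sum_{z'\notin\{z,z^*\}}f(z')=(2m-2)T-\ip{y,u_z+u_{z^*}}.
\]
This quantity vanishes if $y$ agrees with $u_z$, and each disagreement changes it by at most $4$. So it is at most $2\varepsilon$. Summing \eqref{eq:rigid} over $i$ gives $K\varepsilon\leq2r\varepsilon$, and hence $\varepsilon=0$.

Thus $y$ agrees with $u_z$, with each $a_i^*s_z^i$, and with each $b_ip_z^i$ for suitable signs $b_i$, on the supports of these vectors. In particular $f(z)=B$. Now \eqref{eq:final} shows that $y$ also agrees with each $a_i^*a_j^*u_z^{ij}$ on its support. Therefore $y=W(z,a^*,b)\in S$, and $S$ is $d$-taut.\qed

\section{The lower bound: proof of Theorem~\ref{thm:lower}}\label{sec:lower}
We follow Bukh and Saatashvili \cite{BS} in rounding the average of the words of $S$. In place of their random rounding we use the digit-by-digit method of Lov\'asz, Spencer and Vesztergombi \cite{LSV}, which loses nothing when the alphabet is large. We rely on Spencer's theorem \cite{Spencer} in the following form (see \cite[Chapter~13]{AS}): given $k$ subsets of a finite set, the elements can be assigned signs so that the sum over each subset is $O(\sqrt k)$ in absolute value.

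\paragraph{The average word.}
Let $S\subset[n]^M$ be a $d$-maximal set, which we may assume to be finite, and put $m\eqdef\abs S$. Let $x_{i,l}$ be the fraction of words in $S$ that have the letter $l$ in position $i$. For $b\in S$ put $D_b(x)\eqdef\sum_i(1-x_{i,b_i})$. This is the average distance from $b$ to the words of $S$, so $D_b(x)\leq d-d/m$.

Only finitely many rows of $x$ have a non-integer entry. We perturb these rows, keeping them probability vectors, so that all entries become multiples of $2^{-J}$ for a large $J$, and each $D_b$ changes by at most $1$.

\paragraph{Rounding.}
Suppose that all entries are multiples of $2^{-j}$, where $j\geq1$. Each row has an even number of entries that are odd multiples of $2^{-j}$, and we split them into ordered pairs. Given a sign for each pair, we add $\pm2^{-j}$ to its first entry and subtract the same amount from the second. The rows remain probability vectors, and all entries become multiples of $2^{-(j-1)}$.

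For $b\in S$, consider the set of pairs whose first entry has the form $x_{i,b_i}$, and the set of pairs whose second entry has this form. The change in $D_b$ is $2^{-j}$ times the difference of the sums of signs over these two sets. By Spencer's theorem for $2m$ sets, we can choose the signs so that every $D_b$ changes by $O(2^{-j}\sqrt m)$. Doing this for $j=J,\dots,1$ yields a word $y$ with
\[
\dist(y,b)\leq d-d/m+O(\sqrt m)\qquad\text{for all }b\in S.
\]

If $\dist(y,b)\leq d-1$ for all $b\in S$, then by maximality $S$ contains every word at distance $1$ from $y$. In this case $m\geq M\geq d$. Otherwise $d/m=O(\sqrt m)$, that is, $m=\Omega(d^{2/3})$.\qed

\smallskip
\textsc{Remark.} The proof shows that $m$ words of diameter $d$ always lie in a ball of radius $d-d/m+O(\sqrt m)$. A $d$-taut set lies in no ball of radius less than $d$. So Theorem~\ref{thm:taut} shows that the term $\sqrt m$ in this discrete version of Jung's inequality is of the right order. The constant that our argument gives in Theorem~\ref{thm:main} is enormous, and we have not tried to optimize it.

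\end{document}
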